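\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\def\rcr{\overline{\hbox{\rm cr}}}

\title{A sharp stability theorem for $(\le k)$-edges, $3$-decomposable subsets,\\ and crossing-minimal drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cetina, Hern\'andez-V\'elez, Lea\~nos and Villalobos proved that an $n$-point set, with $3\mid n$, that has exactly $3\binom{k+2}{2}$ $(\le k)$-edges for all $k<n/3$ is $3$-decomposable. They conjectured that every crossing-minimal set satisfies this hypothesis. We prove the optimal quantitative form of their theorem, for all $n$ and a single arbitrary $k$: if the largest $3$-decomposable subset has $3(k+1-r)$ points, where $r\ge0$, then there are at least $3\binom{k+2}{2}+\lfloor (r+1)^2/4\rfloor$ $(\le k)$-edges. This bound is attained for every $r$. It implies that, for large $n$, more than four fifths of the points of any crossing-minimal set form a $3$-decomposable set. We also prove the conjectured equality for large $n$ and all $k\le 0.255\,n$.
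\end{abstract}

\section{Introduction}

All point sets in this paper are finite, planar and in general position. For a point set $P$, let $\rcr(P)$ be the number of crossings among the segments that it spans; this is also the number of quadruples of $P$ in convex position. The minimum of $\rcr(P)$ over $n$-point sets is the \emph{rectilinear crossing number} $\rcr(K_n)$, and the sets attaining it are \emph{crossing-minimal}. The limit $q_*=\lim \rcr(K_n)/\binom n4$ exists, and by \cite{ACFLS12,ADFGH},
\begin{equation}\label{eq:q}
0.37997<\frac{277}{729}\le q_*<0.38045 .
\end{equation}

A \emph{$k$-edge} of $P$ is a line spanned by $P$ with exactly $k$ points of $P$ on one of its sides. We write $E_k(P)$ for the number of $k$-edges and put $E_{\le k}(P)=\sum_{j\le k}E_j(P)$. \'Abrego and Fern\'andez-Merchant \cite{AF05} and Lov\'asz et al.\ \cite{LVWW} showed that $E_{\le k}(P)\ge3\binom{k+2}{2}$ for $k<n/2-1$, and that
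\begin{equation}\label{eq:cr}
\rcr(P)=\sum_{0\le k\le n/2-2}(n-2k-3)\,E_{\le k}(P)+O(n^3).
\end{equation}

Following \cite{ACFLS10}, a point set is \emph{$3$-decomposable} if it splits into three parts of equal size so that, for some enclosing triangle, each part appears between the other two in the orthogonal projection onto one of the sides. The main theorem of Cetina et al.\ \cite{CHLV} says that if $3\mid n$ and $E_{\le k}(P)=3\binom{k+2}{2}$ for all $k<n/3$, then $P$ is $3$-decomposable. By a result of Aichholzer et al.\ \cite{AGOR09}, it is enough to assume equality for $k=n/3-1$. Both results need exact equality.

Our first theorem determines how much of this structure survives when the bound is exceeded. Let $w(P)$ be the largest $w$ such that $P$ has a $3$-decomposable subset with $3w$ points.

\begin{thm}[Main Theorem]\label{thm:main}
Let $P$ be an $n$-point set, let $0\le k<n/2-1$, and let $r=\max\{0,\,k+1-w(P)\}$. Then
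\begin{equation}\label{eq:main}
E_{\le k}(P)\ \ge\ 3\binom{k+2}{2}+\left\lfloor\frac{(r+1)^2}{4}\right\rfloor .
\end{equation}
For every value of $r$ and every sufficiently large multiple $n$ of $3$, equality is attained with $k=n/3-1$.
\end{thm}

Thus, if $E_{\le k}(P)=3\binom{k+2}{2}+t$ for some $k$, then $w(P)\ge k+1-2\sqrt t$, and the constant $2$ is best possible. The case $t=0$, $k=n/3-1$ is the theorem of \cite{CHLV}, which we do not use.

The interest of that theorem comes from two conjectures on crossing-minimal sets with $3\mid n$. \'Abrego et al.\ \cite{ACFLS10} conjectured that these sets are $3$-decomposable. Cetina et al.\ \cite{CHLV} made the stronger conjecture that they have exactly $3\binom{k+2}{2}$ $(\le k)$-edges for all $k<n/3$. (The range printed in \cite{CHLV} includes $k=n/3$, a value excluded by the lower bound of \cite{AGOR07}.) Apart from small $n$, the only case we know to have been proved is $k=0$: the convex hull of a crossing-minimal set is a triangle \cite{AGOR07}. The same statement for the second convex layer was announced in \cite{second}, but that preprint was withdrawn. We prove the following, with no divisibility condition.

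\begin{thm}\label{thm:second}
If $n$ is sufficiently large, then every crossing-minimal $n$-point set $P$ has the following properties.
\begin{enumerate}
\item[(a)] $E_{\le k}(P)=3\binom{k+2}{2}$ for all $0\le k\le0.255\,n$.
\item[(b)] $P$ has a $3$-decomposable subset with more than $4n/5$ points.
\end{enumerate}
\end{thm}

Equality for a given $k\le\lfloor n/3\rfloor-1$ forces the outermost $\lceil k/2\rceil$ convex layers to be triangles \cite{AGOR09}. Hence at least the first $n/8$ layers of a large crossing-minimal set are triangles.

Section~\ref{sec:all} sets up allowable sequences, and Section~\ref{sec:main} proves the Main Theorem. As in \cite{CHLV}, the inequality is obtained for all allowable sequences, and so for generalized configurations of points. Section~\ref{sec:min} shows that minimality rules out triangular cells of low level in the dual arrangement. Section~\ref{sec:second} deduces Theorem~\ref{thm:second}.

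\section{Allowable Sequences}\label{sec:all}

An \emph{allowable sequence} \cite{GP} on $n$ elements is a cyclic sequence $\Pi=(\pi_i)_{i\in\mathbb Z_{2M}}$ of permutations with three properties:
\begin{itemize}
\item $\pi_{i+M}$ is the reverse of $\pi_i$;
\item each step from $\pi_i$ to $\pi_{i+1}$ consists of disjoint transpositions of neighbors;
\item each pair of elements is transposed exactly once in any $M$ consecutive steps.
\end{itemize}
We permit empty steps, so deleting elements from an allowable sequence gives another one. The indices are called \emph{times}, the times $i$ and $i+M$ are \emph{antipodal}, and an \emph{arc} is a set of cyclically consecutive times.

A transposition of positions $j$ and $j+1$ occurs at \emph{gate} $j$. Let $N_{\le m}(\Pi)$ be the number of transpositions at gates $1,\dots,m$ during a full period; this is $0$ if $m\le0$. Let $w(\Pi)$ be the largest $w$ for which there are three disjoint sets of $w$ elements, each lying between the other two in some permutation. Any three elements appear in all six orders, so $w(\Pi)\ge1$ when $n\ge3$.

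Projecting a point set $P$ onto a rotating line gives an allowable sequence $\Pi_P$, and $E_{\le k}(P)=N_{\le k+1}(\Pi_P)$ for $k<n/2-1$. Also $w(P)=w(\Pi_P)$, because any three pairwise non-parallel lines are parallel to the sides of a large triangle around $P$.

For the rest of this section, fix $\Pi$ and an integer $m$ with $1\le m<n/2$. Let $S_i$ be the set of the first $m$ elements of $\pi_i$. Each step replaces at most one element of $S_i$, and $S_i\cap S_{i+M}=\emptyset$.

An element $x$ is \emph{extreme} if it is first in some permutation. In the next $M$ steps every transposition involving $x$ moves it to the right, and in the following $M$ steps every one moves it to the left. This has three consequences:
\begin{itemize}
\item $x$ takes part in exactly $2m$ transpositions at gates $1,\dots,m$;
\item $I_x=\{i: x\in S_i\}$ is an arc containing no antipodal pair;
\item since $2m<n$, some antipodal pair is disjoint from $I_x$.
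\end{itemize}

The next two lemmas adapt the half-net and the peeling argument of Aichholzer et al.\ \cite{AGOR07,AGOR09}.

\begin{lem}\label{lem:net}
There are three extreme elements $a,b,c$ with $I_a\cap I_b\cap I_c=\emptyset$.
\end{lem}

\begin{proof}
Just before a transposition at gate $1$, the first, second and last elements are all extreme. So there are at least three extreme elements. Suppose that every three of their arcs meet, and fix an extreme element $a$. Each arc has at most $M$ times, so the sets $I_a\cap I_x$ are subintervals of $I_a$. They meet pairwise, and hence share a time $i$. But the last element of $\pi_i$ is extreme and is not in $S_i$, a contradiction.
\end{proof}

Fix such a triple $T=\{a,b,c\}$, and let $\Pi'=(\pi_i')$ be obtained by deleting it. Let $S_i'$ be the set of the first $m-1$ elements of $\pi_i'$. Call a time $i$ \emph{light} if $|S_i\cap T|\le1$, and let $g$ be the number of light times $i$ with $S_i'\ne S_{i+1}'$.

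\begin{lem}\label{lem:peel}
$N_{\le m}(\Pi)\ge N_{\le m-2}(\Pi')+6m-3+g$.
\end{lem}

\begin{proof}
Each pair of elements is transposed twice in a period, at gates of the form $j$ and $n-j$, and so at most once at a gate $\le m$. Hence at least $6m-3$ transpositions at gates $\le m$ involve $T$.

Now take a transposition of $\Pi'$ at gate $j$. In $\Pi$ it occurs at gate $j+\tau$, where $\tau$ is the number of elements of $T$ to its left. If $j\le m-2$, then $\tau\le2$, since otherwise all of $T$ would lie in the first $m$ positions. If $j=m-1$ and the step starts at a light time, then $\tau\le1$, since otherwise two elements of $T$ would lie in the first $m$ positions. In both cases $j+\tau\le m$. There are $N_{\le m-2}(\Pi')$ transpositions of the first kind and $g$ of the second.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The key point is that the error term $g$ in Lemma~\ref{lem:peel} controls $3$-decomposability.

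\begin{prop}\label{prop:g}
$w(\Pi)\ge m-g$.
\end{prop}

\begin{proof}
\textsc{Case 1.} Two of the three arcs are disjoint, say $I_a\cap I_b=\emptyset$.

Every time outside $I_c$ is then light. Choose $i$ with $i,i+M\notin I_c$. One of the two half-periods joining $i$ and $i+M$ avoids the arc $I_c$. The sets $S_i'$ and $S_{i+M}'$ are disjoint, because $2(m-1)\le n-3$, and each step replaces at most one element. Hence $g\ge m-1\ge m-w(\Pi)$.

\medskip
\noindent\textsc{Case 2.} The three arcs meet pairwise.

They cover $\mathbb Z_{2M}$, since pairwise meeting intervals of a path have a common point. Let $J_a$ be the complement of $I_b\cup I_c$, and define $J_b$ and $J_c$ in the same way. These are three disjoint arcs of light times, and $S_i=S_i'\cup\{x\}$ for $i\in J_x$. Let $g_x$ be the number of steps inside $J_x$ at which $S_i$ changes. Then $g_a+g_b+g_c\le g$.

Take an antipodal pair disjoint from $I_b$. Both times lie in $I_a\cup I_c$, and neither arc contains both. So one of them is in $J_a$ and the other is in $J_c$. By symmetry, any two of $J_a,J_b,J_c$ contain a pair of antipodal times, one in each.

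Define
\[
A=\bigcap_{i\in J_a}S_i\ \setminus\bigcup_{i\in J_b\cup J_c}S_i ,
\]
and define $B$ and $C$ symmetrically. These three sets are disjoint. The intersection $W=\bigcap_{i\in J_a}S_i$ has at least $m-g_a$ elements. Choose $h\in J_a$ with $h+M\in J_c$. Then $W$ is disjoint from $S_{h+M}$, while $\bigcup_{i\in J_c}S_i$ has at most $g_c$ elements outside $S_{h+M}$. So this union contains at most $g_c$ elements of $W$. Likewise, the union over $J_b$ contains at most $g_b$ of them. Therefore $|A|\ge m-g$, and similarly $|B|,|C|\ge m-g$.

In $\pi_h$, the set $A$ lies in the first $m$ positions, $C$ lies in the last $m$ positions, and $B$ avoids both ranges. Thus $B$ lies between $A$ and $C$. The other two antipodal pairs put $A$ and $C$ in the middle. Passing to subsets of equal size gives $w(\Pi)\ge m-g$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
Put $\delta_m(\Pi)=N_{\le m}(\Pi)-3\binom{m+1}{2}$, so that $\delta_0=\delta_{-1}=0$. Since $3\binom{m+1}{2}-3\binom{m-1}{2}=6m-3$, Lemma~\ref{lem:peel} and Proposition~\ref{prop:g} give
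\[
\delta_m(\Pi)\ge\delta_{m-2}(\Pi')+\max\{0,\,m-w(\Pi)\}.
\]
We have $m-2<(n-3)/2$ and $w(\Pi')\le w(\Pi)$, so this inequality can be iterated. Starting from $m=k+1$, it yields
\[
\delta_{k+1}(\Pi)\ge\sum_{s\ge0}\max\{0,\,r-2s\}=\left\lfloor\frac{(r+1)^2}{4}\right\rfloor. \qedhere
\]
\end{proof}

\begin{proof}[Proof that \eqref{eq:main} is attained]
Let $s=\lceil r/2\rceil$ and $t=\lfloor r/2\rfloor$, and let $m=n/3$ be large in terms of $r$.

\medskip
\noindent\emph{The construction.} Take an equilateral triangle of side $1$ with horizontal base. Place a cluster $A$ of $m-r-1$ points at the top vertex, a cluster $B$ of $m$ points at the left vertex, and a cluster $C$ of $m+s$ points at the right vertex. Each cluster lies along the angle bisector at its vertex, with consecutive points at distance $\varepsilon\ll1/m$. Bend each cluster very slightly into a convex arc, with $B$ and $C$ bulging away from $A$.

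Add a set $F$ of $t+1$ points very high above the triangle, nearly on a horizontal line, with abscissae $0,3,\dots,3t$. After a tiny perturbation this is an $n$-point set $P$ in general position, and $|A\cup F|=m-s$.

\medskip
\noindent\emph{Counting $(\le m-1)$-edges.} A side of a line that contains all of $B$ or all of $C$ has too many points. The remaining possibilities are as follows.
\begin{itemize}
\item List $F$ from left to right, followed by $A$ from the outside inwards, and list $B$ from the outside inwards. The line through the $i$th point of the first list and the $j$th point of the second has $i+j-2$ points on the side away from $C$. This gives $\binom{m+1}{2}-\binom{s+1}{2}$ edges. The lines joining $A\cup F$ to $C$ give the same number.
\item Among the lines joining $B$ to $C$, exactly $\binom{m+1}{2}$ have at most $m-1$ points below them. Exactly $\binom{s+1}{2}$ others have at most $m-1$ points above them, namely $A\cup F$ and at most $s-1$ inner points of $B\cup C$.
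\item A line through two points of $B$ has, on the side away from $C$, the set $A\cup F$ and the points of $B$ outside the subarc joining the two. This gives $\binom{s+1}{2}$ edges. The lines through two points of $C$ give the same number.
\item All $\binom{t+1}{2}$ lines spanned by $F$ are counted. Every other line spanned by $A\cup F$ separates $B$ from $C$ and is not counted.
\end{itemize}
Altogether,
\[
E_{\le m-1}(P)=3\binom{m+1}{2}+\binom{s+1}{2}+\binom{t+1}{2}=3\binom{m+1}{2}+\left\lfloor\frac{(r+1)^2}{4}\right\rfloor .
\]
By \eqref{eq:main}, $w(P)\ge m-r$.

\medskip
\noindent\emph{The bound $w(P)\le m-r$.} This is trivial if $r=0$. Let $r\ge1$, and suppose that $P$ has a $3$-decomposable subset with parts of size $m-r+1$. Every part meets $A\cup B\cup C$. When a part is in the middle, its points therefore project into the interval spanned by $A\cup B\cup C$, which has length less than $2$. If a point of $F$ projects into this interval, then the projecting rays are nearly vertical, and no other point of $F$ does. So each part has at most one point in $F$.

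Remove $F$. The remaining parts $X,Y,Z$ have at least $m-r$ points each, and they cover all but $O(r)$ points of $A\cup B\cup C$. In any projection, some cluster lies at one end, apart from the other two. It then agrees with the part at that end up to $O(r)$ points. No part is at an end in all three projections. So two of the parts, and hence all three, agree with clusters up to $O(r)$ points. Say that $X,Y,Z$ correspond to $A,B,C$.

Since $|X|>|A|$, there is a point $x\in X\cap(B\cup C)$. Assume $x\in B$; the other case is the same. In the projection with $Z$ in the middle, $Z\cap C$ lies between $x$ and $Y\cap B$. The projections of $B$ and $C$ thus overlap, so the projecting rays are nearly horizontal. Consecutive points of either cluster then project to points at distance nearly $\varepsilon/2$. It follows that at least $m/2$ points of $B$ project into the interval spanned by $Z\cap C$. None of them is in $Y$, which contradicts $|B\setminus Y|=O(r)$.
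\end{proof}

\section{On Point Sets That Minimize the Crossing Number}\label{sec:min}

For points $x,y$ of a set $P$, let $\square(x)$ and $\square(x,y)$ be the numbers of convex quadruples of $P$ that contain $x$, and both $x$ and $y$, respectively. We use the following elementary test.

\begin{obs}\label{obs:convex}
If $y$ and $z$ are on the same side of the line $xx'$, then $\{x,x',y,z\}$ is convex exactly when the line $yz$ misses the segment $xx'$. If they are on opposite sides, it is convex exactly when the line $yz$ meets that segment.
\end{obs}

\subsection{Triangular cells}

In this subsection $P$ is any $n$-point set. The nonzero affine functions on the plane, up to positive scaling, form a $2$-sphere. Those vanishing at a given point of $P$ form a great circle. No three of these $n$ circles are concurrent, and they cut the sphere into convex polygons, the \emph{cells} of $P$. The \emph{level} of a cell is the number of points of $P$ at which its functions are positive.

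Put $e_0=0$ and $e_j=E_{j-1}(P)$ for $1\le j<n/2$. The cells of level $j\ge1$ correspond to the $j$-point subsets of $P$ that can be cut off by a line. It is well known that there are $e_j$ of these (see \cite{ACFLS12}).

\begin{lem}\label{lem:convex}
Let $J<n/2-1$, and suppose that $P$ has no triangular cell with level in $[1,J]$. If $e_i\ne3i$ for some $i\ge1$, then
\[
E_{\le k}(P)\ge3\binom{k+2}{2}+\frac{(k-i)^2}{2}\qquad\text{for all } i\le k\le J .
\]
\end{lem}

\begin{proof}
A vertex of the arrangement is a function that vanishes at two points of $P$. If it is positive at $h$ points, then the four cells around it have levels $h,h+1,h+1,h+2$. For $h<n/2-1$ there are $e_{h+1}$ such vertices. So the cells of level $j$ have $e_{j+1}+2e_j+e_{j-1}$ corners in total. For $1\le j\le J$ this total is at least $4e_j$.

Put $f_j=e_j-3j$. We have shown that the integers $f_{j+1}-f_j$ are nondecreasing for $0\le j\le J$. Moreover $f_0=0$ and $f_1\ge0$, so all these differences are nonnegative. If $f_i\ne0$, then $f_i-f_{i-1}\ge1$, and hence $f_j\ge j-i+1$ for $i\le j\le J+1$. Summing $f_j$ over $1\le j\le k+1$ gives the claim.
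\end{proof}

So, in the absence of triangular cells, a single superfluous edge produces a quadratic excess. The next lemma lets us detect a triangular cell from the numbers $\square(x,y)$.

\begin{lem}\label{lem:triple}
Suppose that $P$ has a triangular cell of level $j$, where $0<j<n$. The three points whose circles bound it can be labeled $a,b,p$ so that
\[
\square(a,p)+\square(b,p)-\square(a,b)=\frac{n^2+(n-2j)^2}{4}+O(n).
\]
\end{lem}

\begin{proof}
Call the points $a,b,p$, and let $\lambda_a,\lambda_b,\lambda_p$ be the barycentric coordinates with respect to them. The vertices of the cell are $\sigma_a\lambda_a$, $\sigma_b\lambda_b$, $\sigma_p\lambda_p$, for some signs $\sigma_a,\sigma_b,\sigma_p$. At any other point of $P$ these three functions have the same sign, because the circle of that point misses the closed cell.

If the three signs $\sigma$ were equal, the cell would contain a constant function, and its level would be $0$ or $n$. So we may choose the labels with $\sigma_a=\sigma_b=-\sigma_p$. The other points of $P$ then lie in the two regions
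\[
\{\lambda_a>0,\ \lambda_b>0,\ \lambda_p<0\}\qquad\text{and}\qquad\{\lambda_a<0,\ \lambda_b<0,\ \lambda_p>0\}.
\]
One region contains $j+O(1)$ points and the other contains $n-j+O(1)$. Each of the lines $ab$, $ap$, $bp$ separates the two regions.

On a line that crosses both segments $ap$ and $bp$, the inequality $\lambda_a\lambda_b>0$ holds only inside the triangle $abp$. Such a line misses both regions. Let $y,z\in P\setminus\{a,b,p\}$, and let $\mu_{ab},\mu_{ap},\mu_{bp}\in\{0,1\}$ record which of the three segments the line $yz$ crosses. This line crosses zero or two of them, and not both $ap$ and $bp$. Hence $\mu_{ab}=\mu_{ap}+\mu_{bp}$.

By Observation~\ref{obs:convex}, the contribution of the pair $\{y,z\}$ to $\square(a,p)+\square(b,p)-\square(a,b)$ is
\[
(1-\mu_{ap})+(1-\mu_{bp})-(1-\mu_{ab})=1
\]
if $y$ and $z$ are in the same region, and $\mu_{ap}+\mu_{bp}-\mu_{ab}=0$ otherwise. The quadruples containing all of $a,b,p$ contribute $O(n)$. The total is $\frac12j^2+\frac12(n-j)^2+O(n)$.
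\end{proof}

\subsection{Deleting and doubling points}

Now let $P$ be crossing-minimal. We compare $P$ with sets obtained by deleting some points and doubling others, in the spirit of Zykov's symmetrization \cite{Zy}. Doubling a point along a halving line is the operation behind the upper-bound constructions of \cite{AF07,ACFLS10}.

Put $q=24\,\rcr(P)/n^4=q_*+o(1)$ and $\rho=\frac14-\frac q2$. Define a symmetric matrix $Q$, indexed by $P$, by
\[
Q(x,x)=\rho,\qquad Q(x,y)=\frac{\square(x,y)}{n^2}-\frac q2\quad(x\ne y).
\]
Its entries are bounded. We also write $Q(u,v)$ for the associated bilinear form on $\mathbb R^P$, and $\mathbf 1_x$ for the unit vector at $x$.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item[(i)] If $u\in\{-1,0,1\}^P$ has coordinate sum $0$ and support of bounded size, then $Q(u,u)\ge-O(1/n)$.
\item[(ii)] $\sum_{z\in P}Q(x,z)=O(1)$, uniformly in $x\in P$.
\end{enumerate}
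\end{lem}

\begin{proof}
Form an $n$-point set $P_u$ as follows. Delete each $x$ with $u_x=-1$. For each $x$ with $u_x=1$, add a twin $x'$ very close to $x$, on a generic line through $x$ that has $n/2+O(1)$ points on each side.

The number of convex quadruples of $P_u$ containing no pair of twins is the sum of $\prod_{x\in D}(1+u_x)$ over the convex quadruples $D$ of $P$. This equals
\[
\rcr(P)+\sum_xu_x\,\square(x)+\sum_{\{x,y\}}u_xu_y\,\square(x,y)+O(n).
\]
By Observation~\ref{obs:convex}, each pair of twins lies in $n^2/4+O(n)$ convex quadruples. There are $\frac12\sum_xu_x^2$ such pairs. Using $\sum_xu_x=0$, we obtain
\begin{equation}\label{eq:var}
0\le\rcr(P_u)-\rcr(P)=\sum_xu_x\,\square(x)+\frac{n^2}{2}\,Q(u,u)+O(n).
\end{equation}
Adding \eqref{eq:var} for $u$ and for $-u$ proves (i).

For $u=\pm(\mathbf 1_x-\mathbf 1_y)$, inequality \eqref{eq:var} gives $\square(x)-\square(y)=O(n^2)$. So every $\square(x)$ is within $O(n^2)$ of the average $4\,\rcr(P)/n=qn^3/6$. Therefore
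\[
\sum_{z\ne x}\square(x,z)=3\,\square(x)=\frac{qn^3}{2}+O(n^2),
\]
which proves (ii).
\end{proof}

\begin{prop}\label{prop:notri}
Fix an integer $t\ge1$ and a real number $0<\gamma<1/2$ such that
\begin{equation}\label{eq:gamma}
(1-2\gamma)^2>\Bigl(1+\frac1t\Bigr)\Bigl(\frac12-q_*\Bigr).
\end{equation}
If $n$ is sufficiently large, then one can delete at most $3(t-1)$ points from $P$ so that the remaining set has no triangular cell with level in $[1,\gamma n]$.
\end{prop}

\begin{proof}
Suppose not. Then we can repeat the following $t$ times: find such a cell in the current set, and delete its three points. This gives disjoint triples $\{a_i,b_i,p_i\}$, for $1\le i\le t$, labeled as in Lemma~\ref{lem:triple}. Restoring the deleted points changes each $\square(x,y)$ by $O(n)$. Hence, in $P$,
\[
\square(a_i,p_i)+\square(b_i,p_i)-\square(a_i,b_i)\ge\frac{1+(1-2\gamma)^2}{4}\,n^2-O(n).
\]
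Put $\xi_i=\mathbf 1_{a_i}+\mathbf 1_{b_i}-\mathbf 1_{p_i}$ and $\eta=\frac12(1-2\gamma)^2-\rho$. Since $q-\frac12=-2\rho$,
\[
Q(\xi_i,\xi_i)\le3\rho+q-\frac{1+(1-2\gamma)^2}{2}+O(1/n)=-\eta+O(1/n).
\]
For $i\ne j$, Lemma~\ref{lem:Q}(i) applies to $\xi_i-\xi_j$ and gives
\[
2\,Q(\xi_i,\xi_j)\le Q(\xi_i,\xi_i)+Q(\xi_j,\xi_j)+O(1/n)\le-2\eta+O(1/n).
\]
So the vector $\xi=\xi_1+\dots+\xi_t$ satisfies $Q(\xi,\xi)\le-t^2\eta+O(1/n)$.

The coordinate sum of $\xi$ is $t$. Let $\zeta$ be the indicator vector of a uniformly random set of $t$ points outside the support of $\xi$. By Lemma~\ref{lem:Q}(ii),
\[
\mathbb E\,Q(\xi,\zeta)=O(1/n),\qquad \mathbb E\,Q(\zeta,\zeta)=t\rho+O(1/n).
\]
Apply Lemma~\ref{lem:Q}(i) to $\xi-\zeta$ and take expectations. We get $t\rho-t^2\eta\ge-O(1/n)$, that is,
\[
(1-2\gamma)^2\le\Bigl(1+\frac1t\Bigr)\Bigl(\frac12-q\Bigr)+O(1/n).
\]
For large $n$ this contradicts \eqref{eq:gamma}.
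\end{proof}

\section{Crossing-Minimal Drawings of $K_n$: Proof of Theorem~\ref{thm:second}}\label{sec:second}

Write $y_+=\max\{0,y\}$. The lower bounds of Aichholzer et al.\ \cite{AGOR07} and \'Abrego et al.\ \cite{ACFLS12} state that every $n$-point set has at least $n^2\ell(k/n)-O(n)$ $(\le k)$-edges for $0\le k\le n/2-2$, where
\[
\ell(x)=
\begin{cases}
\frac32x^2+\frac32\bigl(x-\frac13\bigr)_+^2 & \text{if } 0\le x\le\frac49,\\[3pt]
\frac12-\frac59\sqrt{1-2x} & \text{if } \frac49\le x\le\frac12 .
\end{cases}
\]
Here $24\int_0^{1/2}(1-2x)\ell(x)\,dx=277/729$, which is the lower bound in \eqref{eq:q}.

Let $\varphi$ be a fixed continuous function on a closed interval $I\subset[0,\frac12)$. If an $n$-point set $R$ satisfies $E_{\le k}(R)\ge n^2\bigl(\ell(k/n)+\varphi(k/n)\bigr)-O(n)$ whenever $k/n\in I$, then \eqref{eq:cr} gives
\begin{equation}\label{eq:gap}
\frac{\rcr(R)}{\binom n4}\ge\frac{277}{729}+24\int_I(1-2x)\varphi(x)\,dx-o(1).
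\end{equation}
By \eqref{eq:q}, we have $q_*<\frac{277}{729}+0.00048$. So, for large $n$, the term $24\int_I(1-2x)\varphi(x)\,dx$ cannot exceed $0.0005$ if $R$ is crossing-minimal. The same holds if $R$ is obtained from a crossing-minimal set by deleting a bounded number of points.

Let $P$ be a crossing-minimal $n$-point set, with $n$ large.

\begin{proof}[Proof of (a)]
By \eqref{eq:q}, $\frac12-q_*\le\frac{175}{1458}<0.12003$. Hence \eqref{eq:gamma} holds for $(t,\gamma)=(1,\,0.25501)$, because $0.48998^2>0.24006$. It also holds for $(t,\gamma)=(50,\,0.325)$, because $0.35^2>1.02\cdot0.12003$. Proposition~\ref{prop:notri} therefore gives two facts.
\begin{enumerate}
\item[(A)] $P$ has no triangular cell with level in $[1,\,0.25501\,n]$.
\item[(B)] Some $P'\subseteq P$ with $|P\setminus P'|\le147$ has no triangular cell with level in $[1,\,0.325\,n]$.
\end{enumerate}

Suppose that (a) fails. Then $E_{i-1}(P)\ne3i$ for some $1\le i\le0.255\,n+1$. Let $k_0=\lfloor0.25501\,n\rfloor$. By (A) and Lemma~\ref{lem:convex},
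\[
E_{\le k_0}(P)\ge3\binom{k_0+2}{2}+\Omega(n^2).
\]
All but $O(n)$ of these edges are spanned by $P'$, and they are $(\le k_0)$-edges of $P'$. So $E_{\le k_0}(P')>3\binom{k_0+2}{2}$. Consequently $E_{i'-1}(P')\ne3i'$ for some $1\le i'\le k_0+1\le0.256\,n$. By (B) and Lemma~\ref{lem:convex},
\[
E_{\le k}(P')\ge3\binom{k+2}{2}+\frac{(k-0.256\,n)^2}{2}\qquad\text{for } 0.256\,n\le k\le0.325\,n .
\]
Since $0.325<\frac13$, we can apply \eqref{eq:gap} to $P'$ with $\varphi(x)=\frac12(x-0.256)^2$ on $I=[0.256,\,0.325]$. But
\[
24\int_I(1-2x)\varphi(x)\,dx=1.952\,(0.069)^3-6\,(0.069)^4>0.000505,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $w(P)\le4n/15$. By the Main Theorem,
\[
E_{\le k}(P)\ge3\binom{k+2}{2}+\frac14\Bigl(k-\frac{4n}{15}\Bigr)^2\qquad\text{for } \frac{4n}{15}\le k\le\frac{3n}{8}.
\]
So \eqref{eq:gap} applies to $P$ with $\varphi(x)=\frac14\bigl(x-\frac4{15}\bigr)^2-\frac32\bigl(x-\frac13\bigr)_+^2$ on $I=\bigl[\frac4{15},\frac38\bigr]$. But
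\[
24\int_I(1-2x)\varphi(x)\,dx=\frac{73}{120}\Bigl(\frac{13}{120}\Bigr)^3-\frac{13}{4}\Bigl(\frac1{24}\Bigr)^3>0.00053,
\]
again a contradiction. Hence $3\,w(P)>4n/5$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} gives the exact number of extra $(\le k)$-edges forced by a given deficit $r$ in $3$-decomposability. Theorem~\ref{thm:second} proves the conjecture of \cite{CHLV}, for large $n$, on more than three quarters of its range. It does not settle that conjecture or the conjecture of \cite{ACFLS10}: the values $0.255\,n<k<n/3$ remain open.

Two separate steps limit the constant. Proposition~\ref{prop:notri} excludes every triangular cell only up to level about $\frac12\bigl(1-\sqrt{1-2q_*}\bigr)n\approx0.255\,n$, although it reaches $0.325\,n$ once a bounded number of points are deleted. In addition, the excess produced by Lemma~\ref{lem:convex} must outweigh the gap between the two bounds in \eqref{eq:q}. A substantial extension of the range by this method would require improving both steps.

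\end{document}
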